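\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\F{{\mathbb F}}
\def\E{{\mathbb E}\,}
\def\P{{\mathbb P}}
\def\dist{{\rm dist}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\numberwithin{equation}{section}

\title[]{Mahler's problem over the complex numbers and the quaternions.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the quaternionic analogue of Mahler's conjecture is false, by a factor exponential in the dimension. The complex analogue, which we do not settle, is a borderline case: it is asymptotically attained by spaces arbitrarily far from all Hanner spaces, and it is equivalent to a reverse isoperimetric type inequality for Gaussian measure.
\end{abstract}

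\maketitle

\section{introduction}

For a symmetric convex body $K$ in $\R^N$, with polar body $K^\circ$ and support function $h_K$, we put
$$
M(K)=N!\,|K||K^\circ|=|K|\int_{\R^N}e^{-h_K}.
$$
This quantity is invariant under linear maps and polarity, and $M(K\times L)=M(K)M(L)$. The Bourgain-Milman theorem, \cite{BM}, bounds it from below by $c^N$. Kuperberg, \cite{Kuperberg}, obtained $c=\pi$, and Berndtsson, \cite{Berndtsson}, derived the same constant from the deformation of a complex contour. Mahler's conjecture, that one can take $c=4$, has recently been proved in \cite{OpenAI}. The minimizers are the Hanner polytopes, which are built from intervals by $\ell_1$-sums and $\ell_\infty$-sums.

This settles the problem for real normed spaces, and we ask here what happens for other scalars. Let $\F$ be $\R$, $\C$ or $\HH$, of real dimension $d=1,2$ or $4$, and let $B$ be the Euclidean unit ball in $\F=\R^d$. The {\it Hanner spaces over $\F$} are obtained from $\F$ by repeated $\ell_1$-sums and $\ell_\infty$-sums. The unit ball of any such space of dimension $n$ has $M=\kappa_d^n$, where
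$$
\kappa_d:=M(B)=d!\,|B|^2,\qquad \kappa_1=4,\quad \kappa_2=2\pi^2,\quad \kappa_4=6\pi^4 .
$$
By {\it Mahler's conjecture over $\F$} we mean the statement that
\be\label{conj}
M(K)\geq \kappa_d^n
\ee
whenever $K$ is the unit ball of an $\F$-norm on $\F^n$. For $\F=\C$ these are the circled convex bodies, and the candidate minimizer is the polydisc. The question also makes sense for any $d$, if we ask that $K\subset(\R^d)^n$ be invariant under the diagonal action of $O(d)$. For $d=2$ and $d=4$ such bodies are in particular unit balls of complex and quaternionic norms.

By a theorem of Saint-Raymond, \cite{SR}, inequality \eqref{conj} holds for every $d$ when the norm depends only on $(|x_1|,\dots,|x_n|)$. Our first result is that the general statement nevertheless breaks down as soon as $d>2$.

\begin{thm}\label{H}
Let $d\geq 3$. There is a number $\theta<1$ such that for all large $n$ some $O(d)$-invariant convex body $K$ in $(\R^d)^n$ satisfies
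$$
M(K)\leq \theta^n\kappa_d^n .
$$
In particular, Mahler's conjecture over $\HH$ is false.
\end{thm}

The examples come from sections of a product of many balls. Each linear equation that we impose multiplies the quotient of the two sides of \eqref{conj} by a constant $\rho_d$, asymptotically. We will find that
$$
\rho_1=\frac{2\sqrt3}{\pi}>1,\qquad \rho_2=1,\qquad \rho_4=\frac{27}{32}<1 .
$$
Thus over $\C$ the equations cost nothing. This has two consequences. The first is that the complex inequality, if true, has no stability that is uniform in the dimension.

\begin{thm}\label{C}
There are complex normed spaces $X_\nu$, with dimensions $n_\nu$ and unit balls $K^\nu$, such that
$$
M(K^\nu)/(2\pi^2)^{n_\nu}\to 1,
$$
while the Banach-Mazur distance from $X_\nu$ to the nearest complex Hanner space tends to infinity.
\end{thm}

The second is a reformulation in which polar bodies do not appear. Let $\gamma$ be the standard Gaussian measure and put
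$$
W(L)=\int e^{\dist(z,L)^2/2}\,d\gamma(z).
$$
The functional Santal\'o inequality, \cite{AKM}, applied to the function that equals $|z|^2/2$ on $L$ and $+\infty$ elsewhere, gives $\gamma(L)W(L)\leq 1$ for symmetric convex $L$.

\begin{thm}\label{G}
Mahler's conjecture over $\C$ holds in all dimensions if and only if
\be\label{gauss}
\gamma(\sqrt2\,L)\,W(L)\geq 1
\ee
for all circled convex bodies $L$ in all dimensions.
\end{thm}

We stress that we neither prove nor disprove the complex conjecture, and that we do not find the true constant over $\HH$.

All three theorems follow from one limit formula, Theorem \ref{limit}, which is proved in the next section. They are deduced in section 3. The last section compares the argument with earlier work, from which several of its ingredients are taken.

\section{The Mahler volume of sections of a product of balls}

Fix $d\geq 1$ and $k\geq 1$. Let $U$ be the space of real $d\times k$ matrices with the Hilbert-Schmidt norm, and let $D=dk$ be its dimension. Choose vectors $a_1,\dots,a_N$ in $\R^k$ with
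$$
\sum_1^N a_ja_j^t=N\,I_k,
$$
and extend the sequence periodically. In what follows $m$ runs through the multiples of $N$. Define $T:(\R^d)^m\to U$ by
$$
Tx=\sqrt{d/m}\,\sum_1^m x_ja_j^t .
$$
Then $(T^*u)_j=\sqrt{d/m}\,ua_j$, so that $TT^*=d\cdot I$. With $L$ a symmetric convex body in $U$, we consider
$$
K_m=B^m\cap\ker T,\qquad K_m(L)=B^m\cap T^{-1}(L).
$$
Since the $a_j$ are real, a real change of basis identifies $K_m$ with an $O(d)$-invariant body in $(\R^d)^{m-k}$. Finally put
$$
\lambda=\sqrt{1+2/d},\qquad \rho_d=\kappa_d\Big(\frac{\lambda}{2\pi}\Big)^d .
$$

\begin{thm}\label{limit}
As $m$ tends to infinity,
$$
\frac{M(K_m)}{\kappa_d^{\,m-k}}\to\rho_d^k\qquad\text{and}\qquad \frac{M(K_m(L))}{\kappa_d^{\,m}}\to\gamma(\lambda L)\,W(L).
$$
\end{thm}

We begin by writing the Mahler volumes in terms of expectations. Let $X=(X_1,\dots,X_m)$ be uniformly distributed in $B^m$, and let $f_m$ be the density of $TX$. Let $P=(P_1,\dots,P_m)$ have independent components with density $e^{-|p|}/Z$ on $\R^d$. Here $Z=d!|B|$, so $\kappa_d=|B|Z$. To any $p$ in $(\R^d)^m$ we associate the convex function
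$$
\Phi_p(u)=\sum_1^m|p_j-(T^*u)_j|,\qquad u\in U.
$$
For a convex function $\Phi$ on $U$ that tends to infinity at infinity, define
$$
I(\Phi)=\frac{e^{-\min\Phi}}{\int e^{-\Phi}},\qquad J(\Phi)=\frac{\int e^{-\Phi\square h_L}}{\int e^{-\Phi}},
$$
where $(\Phi\square h_L)(v)=\min_u\big(\Phi(v-u)+h_L(u)\big)$. Neither functional changes when we translate $\Phi$ or add a constant to it.

\begin{lma}\label{exact}
$$
M(K_m)=\kappa_d^m\,f_m(0)\,\E I(\Phi_P),\qquad M(K_m(L))=\kappa_d^m\,\P(TX\in L)\,\E J(\Phi_P).
$$
\end{lma}

\begin{proof}
Write the points of $(\R^d)^m$ as $p-T^*v$, with $p$ in $\ker T$ and $v$ in $U$. In these coordinates Lebesgue measure is $d^{D/2}dp\,dv$. Moreover
\be\label{shift}
\Phi_{p-T^*v}(u)=\Phi_p(u+v),
\ee
and the density of $P$ is $Z^{-m}e^{-\Phi_p(v)}$. If $\Psi$ is $I$ or $J$, it follows that
\be\label{fubini}
Z^m\,\E\Psi(\Phi_P)=d^{D/2}\int_{\ker T}\Psi(\Phi_p)\Big(\int_Ue^{-\Phi_p}\Big)dp .
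\ee
The support function of $B^m$ is $\sum|p_j|$. By the Hahn-Banach theorem, that of $K_m$ at a point $p$ in $\ker T$ is therefore $\min\Phi_p$. Hence \eqref{fubini} gives
$$
\int_{\ker T}e^{-h_{K_m}}=d^{-D/2}Z^m\,\E I(\Phi_P).
$$
Multiplying by $|K_m|=d^{D/2}|B|^mf_m(0)$ we obtain the first formula.

The support function of the intersection $B^m\cap T^{-1}(L)$ is the infimal convolution of the two support functions. At $p-T^*v$ it equals
$$
\min_u\big(\Phi_p(u+v)+h_L(u)\big)=(\Phi_p\square h_L)(v),
$$
since $h_L$ is even. By \eqref{fubini}, the integral of $e^{-h_{K_m(L)}}$ is $Z^m\E J(\Phi_P)$. The volume of $K_m(L)$ is $|B|^m\P(TX\in L)$, and the second formula follows.
\end{proof}

The factors involving $X$ are easy. The vector $TX$ is a normalized sum of $m/N$ independent, identically distributed vectors, with mean zero and bounded density. Since $X_j$ has covariance $I/(d+2)$, the covariance of $TX$ is $\lambda^{-2}I$. The central limit theorem and its local form (\cite{BR}, Theorem 19.1) give
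\be\label{primal}
\P(TX\in L)\to\gamma(\lambda L),\qquad f_m(0)\to\lambda^D(2\pi)^{-D/2}.
\ee

To treat the other factors we expand $\Phi_P$ at the origin. For $p\neq 0$ and $b$ in $\R^d$, let
$$
r(p,b)=|p-b|-|p|+\frac{b\cdot p}{|p|},\qquad s(p,\epsilon)=\max_{|b|\leq\epsilon}r(p,b).
$$
The function $r$ is convex in $b$, and $0\leq r\leq 2|b|$.

\begin{lma}\label{taylor}
We have $\E s(P_1,\epsilon)\leq C\epsilon^2$. As $b$ tends to zero,
$$
\E r(P_1,b)=\frac{|b|^2}{2d}+o(|b|^2),\qquad \E r(P_1,b)^2=o(|b|^2).
$$
\end{lma}

\begin{proof}
The last claim follows from bounded convergence, as $r/|b|$ is at most $2$ and tends to zero pointwise.

Let $d\geq 2$. The inequality $2|p||p-b|\leq|p|^2+|p-b|^2$ shows that $r\leq|b|^2/(2|p|)$. Since $\E|P_1|^{-1}=1/(d-1)$ is finite, this proves the first claim. By rotation invariance we may take $b=te$ with $e$ a fixed unit vector. Then $r/t^2$ tends to $(1-(e\cdot p/|p|)^2)/(2|p|)$. The length and the direction of $P_1$ are independent, so dominated convergence gives
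$$
\E r/t^2\to\frac12\Big(1-\frac1d\Big)\frac1{d-1}=\frac1{2d}.
$$

If $d=1$, then $r$ vanishes unless $|p|\leq|b|$, so $\E s\leq 2\epsilon^2$. A direct computation gives $\E r=e^{-|b|}-1+|b|$, which has the stated expansion.
\end{proof}

We now have
\be\label{expand}
\Phi_P(u)=\Phi_P(0)-\langle u,G_m\rangle+R_m(u),
\ee
where $G_m$ is the image under $T$ of the vector $(P_j/|P_j|)_j$, and
$$
R_m(u)=\sum_1^m r(P_j,(T^*u)_j).
$$
Note that $\E|G_m|^2=D$, and that $R_m$ is convex and nonnegative.

\begin{lma}\label{prob}
$I(\Phi_P)\to(2\pi)^{-D/2}$ and $J(\Phi_P)\to W(L)$ in probability.
\end{lma}

\begin{proof}
Let $q(u)=|u|^2/2$. Clearly $I(q)=(2\pi)^{-D/2}$. Since
\be\label{moreau}
(q\square h_L)(u)=\max_{y\in L}\big(\langle u,y\rangle-|y|^2/2\big)=\frac{|u|^2}2-\frac{\dist(u,L)^2}2,
\ee
we also have $J(q)=W(L)$. For fixed $g$, the function $q-\langle\cdot,g\rangle$ is a translate of $q$ plus a constant, so it gives the same values.

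Suppose that a sequence of convex functions tends pointwise to $q-\langle\cdot,g\rangle$. The convergence is then locally uniform, and by convexity the functions are eventually bounded from below by $|u|-C$ with a fixed $C$. Consequently their minima converge, and their infimal convolutions with $h_L$ converge pointwise. These convolutions are bounded from below by $c|u|-C$ for some $c>0$. By dominated convergence, $I$ and $J$ tend to $I(q)$ and $J(q)$ along the sequence.

Now fix $u$. All the vectors $(T^*u)_j$ are $O(m^{-1/2})$, and the sum of their squared lengths is $d|u|^2$. By Lemma \ref{taylor}, the mean of $R_m(u)$ tends to $q(u)$ and its variance tends to zero. Realize all the $P_j$ on one probability space. Any subsequence then has a further subsequence along which, almost surely, $R_m\to q$ on a countable dense set, and hence everywhere. By the previous paragraph and compactness,
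$$
\Psi(R_m-\langle\cdot,g\rangle)\to\Psi(q)
$$
along this subsequence, uniformly for $|g|\leq A$. Here $\Psi$ is $I$ or $J$ and $A$ is arbitrary. As $\P(|G_m|>A)\leq D/A^2$, the lemma follows from \eqref{expand}.
\end{proof}

Convergence in probability only bounds the expectations from below. For Theorem \ref{H} we need the opposite bound, so we must exclude that they are dominated by rare events. Denote by $\delta(\Phi)$ the inradius of the convex set $\{\Phi\leq\min\Phi+1\}$.

\begin{lma}\label{ui}
There is a constant $C$, depending on $D$ and $L$, such that
$$
I(\Phi)+J(\Phi)\leq C\big(1+\delta(\Phi)^{-1}\big)^D .
$$
Moreover, each moment of $\delta(\Phi_P)^{-1}$ is bounded as $m$ tends to infinity.
\end{lma}

\begin{proof}
For the first part we may assume that $\Phi(0)=\min\Phi=0$. Put $A_t=\{\Phi\leq t\}$ and $\delta=\delta(\Phi)$. Then
$$
\int e^{-\Phi}\geq e^{-1}|A_1|\geq c\,\delta^D,
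$$
which is the bound for $I$. Choose $\epsilon>0$ with $h_L\geq\epsilon|\cdot|$. The set $\{\Phi\square h_L\leq t\}$ lies within distance $t/\epsilon$ of $A_t$. For $t\geq1$ we have $A_t\subset tA_1$, and $A_1$ contains a ball of radius $\delta$. The set is therefore contained in a translate of $t(1+(\epsilon\delta)^{-1})A_1$. Integrating its volume against $e^{-t}dt$ we get the bound for $J$.

For the second part, introduce the random variables
$$
t=\Phi_P(0)-\min\Phi_P,\qquad w=\max_{|u|\leq1}R_m(u).
$$
By \eqref{expand}, $\Phi_P\leq\min\Phi_P+t+w$ on the set where $|u|\leq1$ and $\langle u,G_m\rangle\geq0$. This set contains a ball of radius $1/2$. Contracting the ball towards a minimum point of $\Phi_P$ by the factor $1+t+w$, we see that
\be\label{inradius}
\delta(\Phi_P)^{-1}\leq 2(1+t+w).
\ee

The variable $w$ is at most $\sum s(P_j,Cm^{-1/2})$. The terms of this sum are independent, nonnegative and uniformly bounded, and by Lemma \ref{taylor} their means are $O(1/m)$. Hence $\E e^w\leq(1+C'/m)^m$ is bounded.

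To control $t$, write $P=p-T^*v$ as in the proof of Lemma \ref{exact}, and condition on $p$. Then $v$ has density proportional to $e^{-\Phi_p(v)}$, and by \eqref{shift}
$$
t=\Phi_p(v)-\min\Phi_p .
$$
A convex function with $\Phi(0)=\min\Phi=0$ satisfies $\Phi(v/2)\leq\Phi(v)/2$, so $\int e^{-\Phi/2}\leq2^D\int e^{-\Phi}$. This means that $\E(e^{t/2}\,|\,p)\leq2^D$. In particular, $t\leq2(D+1)$ with conditional probability at least $1/2$.

Now $\delta(\Phi_P)=\delta(\Phi_p)$ depends on $p$ alone. Raise \eqref{inradius} to a power $l\geq1$ and take the conditional expectation over the event $t\leq 2(D+1)$. We get
$$
\tfrac12\,\delta(\Phi_p)^{-l}\leq 2^l\,\E\big((2D+3+w)^l\,\big|\,p\big).
$$
The expectation of the right hand side is bounded, and the proof is complete.
\end{proof}

By Lemma \ref{ui}, $I(\Phi_P)$ and $J(\Phi_P)$ are bounded in $L^2$. The convergence in Lemma \ref{prob} therefore holds for the expectations too. Inserting this and \eqref{primal} in Lemma \ref{exact} we find
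$$
\frac{M(K_m)}{\kappa_d^m}\to\Big(\frac{\lambda}{2\pi}\Big)^{dk}=\frac{\rho_d^k}{\kappa_d^k},\qquad \frac{M(K_m(L))}{\kappa_d^m}\to\gamma(\lambda L)W(L).
$$
This proves Theorem \ref{limit}.

\section{The quaternionic and the complex case}

We first evaluate $\rho_d$. By the duplication formula for the Gamma function,
$$
\frac{\kappa_d}{(2\pi)^d}=\frac{d!}{2^d\,\Gamma(1+d/2)^2}=\frac1\pi\int_0^\pi\sin^dt\,dt,
$$
so that
$$
\rho_d=\Big(1+\frac2d\Big)^{d/2}\,\frac1\pi\int_0^\pi\sin^dt\,dt .
$$
This gives
$$
\rho_1=\frac{2\sqrt3}\pi,\qquad\rho_2=1,\qquad\rho_3=\frac4{3\pi}\Big(\frac53\Big)^{3/2}<0.92,\qquad\rho_4=\frac{27}{32}.
$$
The integral decreases with $d$, so for $d\geq5$ we have $\rho_d\leq16e/(15\pi)<0.93$.

\begin{proof}[Proof of Theorem \ref{H}]
Take $k=N=1$ and $a_1=1$, so that
$$
K_m=\{x\in(\R^d)^m;\ |x_j|\leq1,\ x_1+\dots+x_m=0\}.
$$
By Theorem \ref{limit} we can fix $m$ with $M(K_m)\leq0.95\,\kappa_d^{m-1}$. Given $n$, write $n=l(m-1)+i$ with $0\leq i<m-1$, and let $K$ be the product of $l$ copies of $K_m$ and $i$ copies of $B$. Then $M(K)\leq0.95^l\kappa_d^n$, and the theorem follows with any $\theta$ such that $0.95^{1/(m-1)}<\theta<1$.

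When $d=4$, multiplication by a unit quaternion belongs to $O(4)$. Hence $K$ is the unit ball of a quaternionic norm.
\end{proof}

In the rest of this section $d=2$. We identify $U$ with $\C^k$, and $T$ is then complex linear.

\begin{proof}[Proof of Theorem \ref{G}]
Let $L$ be a circled convex body in $\C^k$. Take $N=k$ and $a_j=\sqrt k\,e_j$. The bodies $K_m(L)$ are circled, and $\lambda=\sqrt2$. If Mahler's conjecture over $\C$ holds, then \eqref{gauss} follows from the second part of Theorem \ref{limit}.

Conversely, let $K$ be a circled convex body in $\C^n$, and apply \eqref{gauss} to $L=\epsilon K$. As $\epsilon$ tends to zero,
$$
\epsilon^{-2n}\gamma(\sqrt2\,\epsilon K)\to2^n(2\pi)^{-n}|K|.
$$
By \eqref{moreau} and a change of variables,
$$
\epsilon^{2n}W(\epsilon K)=(2\pi)^{-n}\int\exp\Big(-\max_{y\in K}\big(\langle\xi,y\rangle-\epsilon^2|y|^2/2\big)\Big)d\xi\to(2\pi)^{-n}\int e^{-h_K}.
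$$
The left hand side of \eqref{gauss} thus tends to $M(K)/(2\pi^2)^n$.
\end{proof}

For Theorem \ref{C} we let $a_1,\dots,a_N$ be the $N=2^k$ vectors in $\{-1,1\}^k$. Then $K_m$ is the unit ball of
$$
X_{k,m}=\Big\{x\in\ell_\infty^m;\ \sum x_ja_j=0\Big\}.
$$
The dual space is $\ell_1^m/F$, where $F$ consists of the vectors $(c\cdot a_j)_j$ with $c$ in $\C^k$. By Khintchine's inequality,
\be\label{khin}
m|c|/2\leq\|(c\cdot a_j)_j\|_1\leq m|c| .
\ee
The next lemma is a special case of a theorem of Kisliakov and Pisier. We include Pisier's argument, cf. \cite{Pisier}.

\begin{lma}\label{cotype}
Let $y_1,\dots,y_l$ be elements of $\ell_1^m/F$ such that $\|\sum\epsilon_iy_i\|\leq1$ for all choices of signs. Then $\sum\|y_i\|^2\leq100$.
\end{lma}

\begin{proof}
For each $\epsilon$ in $\{-1,1\}^l$, lift $\sum\epsilon_iy_i$ to a vector $g(\epsilon)$ in the unit ball of $\ell_1^m$. We may assume that $g$ is odd. Split its Walsh expansion as $g=g_1+g'$, where $g_1=\sum\epsilon_iv_i$ is the linear part. Then $v_i$ is a lift of $y_i$, and $g'$ takes values in $F$ and contains only terms of degree at least three.

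Write $\|\cdot\|$ for the $L^2$-norm of functions with values in $\ell_1^m$. Let $S$ be the operator that multiplies the terms of degree $i$ by $2^{-i}$. It is convolution with a probability measure, so $\|Sg\|\leq1$. By \eqref{khin} and Parseval's formula, $\|Sg'\|\leq\|g'\|/4$. Therefore
$$
\tfrac12\|g_1\|\leq\|Sg\|+\|Sg'\|\leq1+\tfrac14(1+\|g_1\|),
$$
and $\|g_1\|\leq5$. Khintchine's inequality in each coordinate, followed by Minkowski's inequality, gives $(\sum\|v_i\|_1^2)^{1/2}\leq2\|g_1\|\leq10$.
\end{proof}

\begin{lma}\label{far}
If the Banach-Mazur distance from $X_{k,m}$ to some complex Hanner space is $\Delta$, then $1+100\Delta^3\geq\sqrt k/2$.
\end{lma}

\begin{proof}
By induction on the dimension, the norm of a Hanner space $Y$ has the form
$$
\|x\|=\max_{\sigma\in\Sigma}\sum_{i\in\sigma}|x_i|,
$$
where $\Sigma$ is a family of sets that covers all the indices. Let $\sigma$ be a largest set in $\Sigma$, with $l$ elements. Then $Y$ is at distance at most $l$ from $\ell_\infty^{m-k}$.

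The coordinate functionals with indices in $\sigma$ have norm one, and all their signed sums have norm at most one. Transferring them to the dual of $X_{k,m}$ and using Lemma \ref{cotype}, we get $l\leq100\Delta^2$. Hence $X_{k,m}$ is at distance at most $100\Delta^3$ from $\ell_\infty^{m-k}$. By the Hahn-Banach theorem there is a projection $\Pi$ from $\ell_\infty^m$ onto $X_{k,m}$ of norm at most $100\Delta^3$. Then $Q=I-\Pi^*$ projects $\ell_1^m$ onto $F$, and $\|Q\|\leq1+100\Delta^3$.

Write $Qe_j=(c_j\cdot a_i)_i$. Since $Q$ is the identity on $F$, we have $\sum c_ja_j^t=I_k$. Taking traces, $\sum c_j\cdot a_j=k$. As $|a_j|=\sqrt k$, some $c_j$ has length at least $\sqrt k/m$. For this $j$, \eqref{khin} gives $\|Qe_j\|_1\geq\sqrt k/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Since $\rho_2=1$, Theorem \ref{limit} lets us choose, for each $k$, an $m$ such that $M(K_m)/(2\pi^2)^{m-k}$ is within $1/k$ of $1$. By Lemma \ref{far}, the distance from $X_{k,m}$ to every Hanner space is at least a constant times $k^{1/6}$ when $k$ is large.
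\end{proof}

{\bf Remark 1:} Let $L$ be the disc of radius $\sqrt{2u}$ in $\C$. Then $\gamma(\sqrt2L)=1-e^{-2u}$, and integration in polar coordinates gives $W(L)=1+e^{-u}/(2u)$. Hence
$$
\gamma(\sqrt2L)W(L)=1+e^{-2u}\Big(\frac{\sinh u}u-1\Big).
$$
So \eqref{gauss} holds for discs, and therefore for products of discs in the coordinate directions. It does so with very little to spare: the right hand side is $1+u^2/6+O(u^3)$ for small $u$.
\qed

{\bf Remark 2:} The theorem of \cite{OpenAI} states that $M(K)\geq4^N$ for all symmetric convex bodies in $\R^N$. Combined with the case $d=1$ of Theorem \ref{limit}, it shows that \eqref{gauss} is true with $\sqrt3$ in place of $\sqrt2$. Small discs show that $\sqrt2$ cannot be replaced by any smaller number. This is the only place where we use \cite{OpenAI}.
\qed

\section{Comparison with earlier work}

The proofs in \cite{Kuperberg} and \cite{Berndtsson} use no symmetry beyond $K=-K$. In $\C^n$ they give the lower bound $\pi^{2n}$, while the Santal\'o inequality gives the upper bound $(2\pi)^{2n}$. The conjectured value $(2\pi^2)^n$ is exactly the geometric mean of these two bounds, and one might hope to reach it by bringing the circle action into the contour argument. Theorem \ref{limit} says what such a proof would have to achieve. Over $\R$, an argument can afford to lose a factor $2\sqrt3/\pi$ for each equation defining $K_m$. Over $\C$ it must asymptotically lose nothing on these bodies. Theorem \ref{H} shows in addition that no argument can treat the three fields alike.

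For very large $d$ the failure of \eqref{conj} is not surprising. Indeed $\kappa_d^{1/d}$ tends to the Euclidean value $2\pi$, and the volume asymptotics in \cite{SR2} give a smaller rate for the operator norm on square matrices. The point of Theorems \ref{H} and \ref{C} is that the transition occurs already at $d=2$.

The bodies $K_m$ have been studied before. For $d=k=1$, Karasev, \cite{Karasev}, proved Mahler's conjecture for hyperplane sections of the cube. The factor $f_m(0)$ in Lemma \ref{exact} is the subject of the slicing theorems of Ball, \cite{Ball}, for the cube, of Oleszkiewicz and Pe\l czy\'nski, \cite{OP}, for the polydisc, and of Brzezinski, \cite{Brzezinski}, for products of balls. In \cite{OP} too the complex case is a borderline: the largest section of the polydisc is matched asymptotically by the diagonal one.

The other factor has a statistical meaning. The minimum point of $\Phi_P$ is the least absolute deviations estimator, which for $k=N=1$ is a rescaled spatial median, and $\E I(\Phi_P)$ is its density at the origin. The expansion \eqref{expand} and the use of convexity in Lemma \ref{prob} are the standard way to prove that this estimator is asymptotically normal, see \cite{Pollard} and \cite{Niemiro}. We needed convergence of the density at one point, which is the reason for Lemma \ref{ui}. In these terms the number $\lambda^2=(d+2)/d$ compares the variance of the uniform measure on the sphere with that of the uniform measure on the ball. The product of balls loses to its own sections exactly when $\lambda^d$ is smaller than $(2\pi)^d/\kappa_d$.

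\end{document}
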